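\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\RRR}{\mathbb R}
\newcommand{\ZZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of retroreflectivity\\ for the notched angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retroreflector sends light back in the direction it came from. Plakhov
proved that the \emph{notched angle}, a mirror cavity bounded by two
staircases, does this exactly for a portion of the incident light that can be
made arbitrarily close to 1. We give a short elementary proof of this theorem,
based on the monotonicity of one piecewise linear function. The proof provides
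an explicit bound on the portion of light that is not reversed.
\end{abstract}

\section{Introduction}

The reflectors fixed to bicycles and road signs are meant to return light
toward its source, wherever the source may be. Devices of this kind are called
\emph{retroreflectors}. When such a device consists of mirrors only, the rays
are billiard trajectories, and one may ask for a cavity (a \emph{hollow}) that
reverses the velocity of nearly all particles entering it.

Several planar hollows of this kind are known; see \cite{P} and
\cite[Chapter 9]{book}. The \emph{mushroom} \cite{PG} and the \emph{helmet}
\cite{GPT} reverse the velocity approximately. The \emph{tube} \cite{BKMP} and
the \emph{notched angle} \cite{P} reverse it exactly for most particles.

The notched angle depends on two angles, $\al$ and $\bt$. The main new result
of Plakhov's paper \cite[Theorem 3]{P} says that, for a suitable function
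$\bt(\al)=o(\al)$, its scattering measure converges in norm to that of an ideal
retroreflector as $\al\to0$. The proof in \cite{P}, the only one we know of,
follows the particle from one staircase to the other. It classifies the ways of
passing through a notch, linearizes the dynamics approximately in a logarithmic
coordinate, and finds the limiting law of the number of crossings before the
particle turns back. The function $\bt(\al)$ is then obtained by dominated
convergence and a diagonal argument.

Our aim is to replace all this with a direct estimate. We follow the particle
from one horizontal section to the next. In this description the ascent is
given exactly by the iterates of a nondecreasing function $F$, and the way in
and the way out are two orbits of $F$ that merge. If they correspond to
different directions at the opening, then the orbit of an endpoint of the
opening is squeezed between them. This can happen only when the particle turns
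back at a step whose number belongs to a sparse arithmetic progression.

Coding a billiard trajectory by unfolding is classical, and in \cite{BKMP} it
reduces the tube to a circle rotation with a marked interval. A circle map and
a geometric distribution also occur in \cite{P}, for a different variable.
Modulo 1, our function $F$ is a circle map with a flat spot, and its inverse is
a contracted rotation. Such maps have been much studied (see, e.g.,
\cite{GSTV,LN}). No result from these works is used below.

Section \ref{s:prelim} fixes the notation. Section \ref{s:main} contains the
theorem and its complete proof. The appendix, which is not needed for that
proof, shows that \emph{every} function $\bt(\al)=o(\al)$ will do, and that no
other function will.

\section{Mathematical preliminaries}\label{s:prelim}

We use the setting of \cite{P}. Let a hollow lie above its opening $AB$, a
horizontal segment of length 1. A particle enters at the point $\xi\in[0,1]$ of
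the opening with unit velocity $v$, is reflected elastically from the rest of
the boundary, and leaves with velocity $v^+$. Let $\vphi$ be the angle from the
upward vertical to $v$, and $\vphi^+$ the angle from the downward vertical to
$v^+$, both measured counterclockwise. The particle is \emph{retroreflected} if
$v^+=-v$, or equivalently, $\vphi^+=\vphi$.

The initial data are distributed according to the probability measure
$$
d\mu=\tfrac12\cos\vphi\,d\xi\,d\vphi
\quad\text{on }\ [0,1]\times[-\pi/2,\pi/2].
$$
The \emph{measure generated by the hollow}, $\eta$, is the image of $\mu$ under
$(\xi,\vphi)\mapsto(\vphi,\vphi^+)$. The \emph{retroreflector measure}
$\eta_\star$ is the image of $\mu$ under $(\xi,\vphi)\mapsto(\vphi,\vphi)$.
These two maps agree on retroreflected particles. The first map sends all other
particles off the diagonal, and the second sends them to the diagonal. Hence,
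in the total variation norm,
\begin{equation}\label{norm}
\|\eta-\eta_\star\|=2w,\qquad\text{where }\ w=\mu(\vphi^+\ne\vphi).
\end{equation}

\section{Notched angle}\label{s:main}

Let $\al,\bt>0$ and $\al+\bt<\pi$. Take isosceles triangles $AOB$ and $A'OB'$
with $AB\subset A'B'$ and with angles $\al$ and $\al+\bt$ at the apex $O$.
Starting from $A$, go vertically to $OA'$, then horizontally to $OA$, and
repeat indefinitely. This staircase and its mirror image bound the
\emph{notched angle} with opening $AB$. The measure it generates is denoted by
$\eta_{\al,\bt}$. Put
$$
h=\frac12\Big(\cot\frac\al2-\cot\frac{\al+\bt}2\Big),\qquad
\ve=h\tan\frac\al2,\qquad
q=1-2\ve=\frac{\tan(\al/2)}{\tan((\al+\bt)/2)}.
$$

The notched angle is a tower of rectangles $\Pi_1,\Pi_2,\dots$ (see
fig.~\ref{fig}). The rectangle $\Pi_1$ has base $AB$ and height $h$, and
$\Pi_{n+1}$ is the image of $\Pi_n$ under the homothety with center $O$ and
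ratio $q$. The top side of $\Pi_n$ consists of the base of $\Pi_{n+1}$ and two
reflecting \emph{ledges}, each of which takes up the fraction $\ve$ of that
side. For a given $\vphi$ only four velocities occur, so only countably many
$\xi$ lead to a vertex. We disregard these initial data.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[very thin] (-2,0)--(0,4)--(2,0);
\draw[very thin] (-2.667,0)--(0,4)--(2.667,0);
\foreach \s in {1,-1}{
\draw[thick,xscale=\s] (2,0)--(2,1)--(1.5,1)--(1.5,1.75)--(1.125,1.75)
--(1.125,2.3125)--(0.844,2.3125)--(0.844,2.734)--(0.633,2.734)
--(0.633,3.051)--(0.475,3.051)--(0.475,3.288)--(0.356,3.288)
--(0.356,3.466)--(0.267,3.466)--(0.267,3.6)--(0.2,3.6);}
\draw[dashed] (-2,0)--(2,0);
\draw[dotted] (-1.5,1)--(1.5,1);
\draw[dotted] (-1.125,1.75)--(1.125,1.75);
\draw[dotted] (-0.844,2.3125)--(0.844,2.3125);
\draw[red,->] (0,0)--(-2,0.667)--(1.25,1.75)--(1.5,1.667)--(-2,0.5)--(-0.5,0);
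\node[above] at (0,4) {$O$};
\node[below] at (-2,0) {$A$}; \node[below] at (2,0) {$B$};
\node[below] at (-2.667,0) {$A'$}; \node[below] at (2.667,0) {$B'$};
\node at (0.9,0.5) {$\Pi_1$};
\node at (-0.75,1.45) {$\Pi_2$};
\node at (0,2.03) {$\Pi_3$};
\begin{scope}[shift={(4.6,0.4)},scale=1.4]
\draw[->,very thin] (-0.4,0)--(2.4,0) node[right] {$t$};
\draw[->,very thin] (0,-0.3)--(0,2.3) node[above] {$g(t)$};
\draw[thick] (-0.125,0)--(0.125,0)--(0.875,1)--(1.125,1)--(1.875,2)--(2.125,2);
\draw[dotted] (1,0)--(1,1)--(0,1);
\draw[dotted] (2,0)--(2,2)--(0,2);
\node[below] at (0.15,0) {$\ve$};
\node[below] at (1,0) {$1$}; \node[below] at (2,0) {$2$};
\node[left] at (0,1) {$1$}; \node[left] at (0,2) {$2$};
\end{scope}
\end{tikzpicture}
\caption{A notched angle with a particle of level 2, and the function $g$.}
\label{fig}
\end{figure}

\begin{theorem}\label{t:main}
For all $\al$ and $\bt$,
$$
\|\eta_{\al,\bt}-\eta_\star\|\ \le\ 2\sin\frac\al2+4h
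\ \le\ \al+\frac{\bt}{\sin^2(\al/2)}.
$$
In particular, the function $\bt(\al)=\al^3$ satisfies $\bt/\al\to0$, and
$\eta_{\al,\bt(\al)}$ converges in norm to $\eta_\star$ as $\al\to0$.
\end{theorem}

\begin{proof}
The angle $\psi=|\vphi|$ has density $\cos\psi$ on $(0,\pi/2)$. Fix $\psi$ and
put $\rho=h\tan\psi$. A particle ascends until it hits a ledge. After that it
descends to the opening, since a descending particle can hit only vertical
walls. If the ledge belongs to $\Pi_n$, we say that the particle has
\emph{level} $n$.

Let $u$ be the distance from a particle ascending in $\Pi_n$ to the left side
of $\Pi_n$, divided by the width of $\Pi_n$. Define the \emph{phase} of the
particle, a real number modulo 2, to be $u$ if it moves to the right and $-u$
if it moves to the left. The phase is continuous at reflections from the
vertical walls, and it increases by $\rho$ between the base and the top of each
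rectangle.

A particle arriving at the top with phase $t$ hits a ledge if
$\operatorname{dist}(t,\ZZZ)<\ve$. Otherwise it enters the next rectangle, and
$u$ is replaced with $(u-\ve)/q$. Its phase then becomes $g(t)$, where
$g:\RRR\to\RRR$ is the continuous function that equals $j$ on
$[j-\ve,\,j+\ve]$ for each $j\in\ZZZ$ and is linear between these intervals.
Put
$$
F(\theta)=g(\theta+\rho).
$$
A particle that enters the hollow with phase $\theta$ and reaches $\Pi_n$ thus
arrives at the top of $\Pi_n$ with phase $F^{n-1}(\theta)+\rho$. By the
definition of $g$,
\begin{equation}\label{F}
F\text{ is nondecreasing},\qquad F(\theta+1)=F(\theta)+1,\qquad
|F(\theta)-\theta-\rho|\le\ve .
\end{equation}

We need two facts about the particles with the given $\psi$.

\begin{statement}\label{st:level}
The portion of particles of level $n$ is $p_n=(1-q)q^{n-1}$. In particular,
almost every particle has a finite level.
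\end{statement}

\begin{statement}\label{st:squeeze}
If a particle of level $n$ is not retroreflected, then $F^n(0)\in\ZZZ$.
\end{statement}

Assume them for the moment, and let $w(\psi)$ be the portion of these particles
that are not retroreflected. If $F^n(0)$ is never an integer for $n\ge1$, then
$w(\psi)=0$. Otherwise the point $0$ is periodic for $F$ modulo 1, with some
least period $m$, and $F^n(0)\in\ZZZ$ exactly when $m$ divides $n$. The
sequence $p_n$ decreases and has sum 1, so
\begin{equation}\label{period}
w(\psi)\le p_m+p_{2m}+p_{3m}+\dots\le\frac1m .
\end{equation}
Applying the inequality in \eqref{F} $m$ times, we see that the integer
$j=F^m(0)$ satisfies
\begin{equation}\label{resonance}
|j/m-\rho|\le\ve .
\end{equation}
If $\psi>\al/2$, then $\rho>\ve$. Hence $j\ge1$ and $1/m\le\rho+\ve<2\rho$.
Thus $w(\psi)\le2h\tan\psi$ for all $\psi>\al/2$, and
$$
w\le\int_0^{\al/2}\cos\psi\,d\psi+\int_{\al/2}^{\pi/2}2h\tan\psi\,\cos\psi\,d\psi
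\le\sin\frac\al2+2h .
$$
By \eqref{norm}, this is the first inequality of the theorem. The second one
holds because $4h\le\bt/\sin^2(\al/2)$ by the mean value theorem.
\end{proof}

\begin{proof}[Proof of statement \ref{st:level}]
The phase at the base of $\Pi_1$ is uniformly distributed modulo 2, and it
remains so after adding $\rho$. Therefore the portion $2\ve=1-q$ of the
particles hit a ledge of $\Pi_1$. The phases of the others fill
$(\ve,1-\ve)\cup(1+\ve,2-\ve)$ uniformly, and $g$ maps these two intervals
linearly onto $(0,1)$ and $(1,2)$. So the phase at the base of $\Pi_2$ is again
uniformly distributed, and the argument repeats.
\end{proof}

\begin{proof}[Proof of statement \ref{st:squeeze}]
Let the particle enter with phase $\theta$ and hit a ledge of $\Pi_n$ with phase
$$
F^{n-1}(\theta)+\rho=j+s,\qquad j\in\ZZZ,\quad |s|<\ve .
$$
Reverse time on the descending part of its trajectory. This gives a second
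particle, which enters with velocity $-v^+$ and some phase $\theta'$. It
arrives at the same point of the ledge, moving in the opposite horizontal
direction, so its phase there is $-(j+s)\equiv j-s\pmod2$. Adding an even
integer to $\theta'$, we may assume that
$$
F^{n-1}(\theta')+\rho=j-s .
$$
Applying $g$ to both equalities gives $F^n(\theta)=F^n(\theta')=j$.

If $v^+\ne-v$, then one of the two particles enters moving to the right and the
other moving to the left. Hence some integer $i$ lies between $\theta$ and
$\theta'$. Since $F^n$ is nondecreasing, $F^n(i)=j$, and so
$F^n(0)=j-i\in\ZZZ$.
\end{proof}

\begin{remark}
To obtain a polygon with finitely many sides, close the tower with a mirror
along the top of $\Pi_N$. Only particles of level greater than $N$ are
affected, so by statement \ref{st:level} the value $w$ increases by at most
$q^N$. For $\bt=\al^3$ and $N$ such that $q^N\le\al$, the measures generated by
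these polygons also converge in norm to $\eta_\star$.
\end{remark}

\section{Appendix}

Theorem \ref{t:main} covers all functions $\bt(\al)=o(\al^2)$. A more careful
use of \eqref{period} and \eqref{resonance} gives the exact condition.

\begin{theorem}\label{t:sharp}
For all $\al$ and $\bt$,
$$
\frac{(1-q)^2}4\ \le\ \|\eta_{\al,\bt}-\eta_\star\|\ \le\ 2\sin\frac\al2+4\sqrt{1-q}.
$$
Consequently, $\eta_{\al,\bt(\al)}$ converges in norm to $\eta_\star$ as
$\al\to0$ if and only if $\bt(\al)/\al\to0$.
\end{theorem}

\begin{proof}
The variable $\tan\psi$ has density $(1+x^2)^{-3/2}$, $x>0$. Therefore
$\rho=h\tan\psi$ has a decreasing density on $(0,\infty)$.

\emph{Upper bound.} Fix $m\ge1$. We claim that the angles $\psi>\al/2$ for
which $0$ has least period $m$ form a set of probability at most $2\ve m$. We
may assume $2\ve m<1$. By \eqref{resonance}, for such an angle $\rho$ lies in
one of the intervals $[\frac jm-\ve,\,\frac jm+\ve]$, $j\ge1$. The $j$th of them
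occupies the fraction $2\ve m$ of $[\frac{j-1}m+\ve,\,\frac jm+\ve]$, at its
right end. These larger intervals do not overlap and the density decreases on
them, so the claim follows. By \eqref{period}, for any integer $M\ge1$,
$$
w\le\sin\frac\al2+\sum_{m=1}^M\frac{2\ve m}{m}+\frac1{M+1}
=\sin\frac\al2+2\ve M+\frac1{M+1}.
$$
Taking $M=\lfloor(2\ve)^{-1/2}\rfloor$ gives $w\le\sin(\al/2)+2\sqrt{1-q}$.

\emph{Lower bound.} Since the density of $\rho$ decreases, with probability at
least $\ve/2$ one has $k\le\rho\le k+\ve/2$ for some integer $k$. For such
$\rho$, consider the particles that reach the top of $\Pi_1$ with phase $j+s$,
where $j\in\ZZZ$ and $\ve/2<|s|<\ve$. Their portion is $\ve$. In the notation
of the proof of statement \ref{st:squeeze}, $\theta=j+s-\rho$ and
$\theta'=j-s-\rho$. These numbers lie on opposite sides of the integer $j-k$
and differ by less than 1, so the particle is not retroreflected. Thus
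$w\ge\ve^2/2=(1-q)^2/8$.

Both inequalities now follow from \eqref{norm}. Finally, as $\al\to0$, the
ratio $q=\tan(\al/2)/\tan((\al+\bt)/2)$ tends to 1 if and only if $\bt/\al\to0$.
\end{proof}

\end{document}
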